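\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{dW_\mu}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\title[Heat kernel bounds in the ball]
{An elementary proof of the heat kernel bounds in the multi-dimensional ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The heat kernel of the classical orthogonal expansions in the $d$-dimensional ball is
written as a convex combination of explicit non-negative polynomials. This gives short
proofs of the weighted estimates for the heat maximal operator and of the two-sided
Gaussian bounds found by Sj\"ogren and Szarek, for all admissible values of the
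parameter. No Dirichlet forms, Poincar\'e inequalities, addition formulas or earlier heat
kernel estimates are needed.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries} \label{sec:intro}

Fix $d\ge 2$ and $\mu>-1/2$, and put $D=d+2\mu$, so that $D>1$. On the closed unit ball
$B$ of $\R^d$ we work with the measure $\W(x)=(1-|x|^2)^{\mu-1/2}\,dx$ and the operator
\[
L_\mu=-\Delta+\sum_{i,j=1}^d x_ix_j\,\partial_i\partial_j+D\sum_{i=1}^d x_i\,\partial_i .
\]
Let $\mathcal V_j$ consist of the polynomials of degree at most $j$ that are orthogonal in
$L^2(B,\W)$ to all polynomials of degree less than $j$. It is classical
\cite[Section 5.2]{DX} that
\begin{equation}\label{eigen}
L_\mu Q=\lambda_jQ,\qquad Q\in\mathcal V_j,\qquad \lambda_j=j(j+D-1).
\end{equation}
In particular, $L_\mu$ is symmetric on polynomials. Set $\Pi_j(x,y)=\sum_Q Q(x)Q(y)$,
where $Q$ runs through an orthonormal basis of $\mathcal V_j$. The heat kernel is
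\begin{equation}\label{heat}
h_t^\mu(x,y)=\sum_{j=0}^\infty e^{-t\lambda_j}\Pi_j(x,y),\qquad x,y\in B,\quad t>0;
\end{equation}
the uniform convergence of this series will come out of the proof. For $f\in L^1(B,\W)$,
the heat semigroup and its maximal operator are given by
\[
H_t^\mu f(x)=\int_B h_t^\mu(x,y)f(y)\,\W(y),\qquad
H_*^\mu f(x)=\sup_{t>0}|H_t^\mu f(x)|.
\]

For $x\in B$ write $x_0=\sqrt{1-|x|^2}$. The geodesic distance between the points
$(x,x_0)$ and $(y,y_0)$ of the unit sphere in $\R^{d+1}$ is
\[
\rho(x,y)=\arccos\big(\langle x,y\rangle+x_0y_0\big).
\]
This is a metric on $B$, and it dominates both $|x-y|$ and $|x_0-y_0|$. We let $B(x,r)$ be
the open $\rho$-ball and $V(x,r)=W_\mu(B(x,r))$. The measure $W_\mu$ is doubling, see
\eqref{doub} below, and $A_p^\mu$ will denote the Muckenhoupt class of $(B,\rho,\W)$.

Our purpose is to give a simple proof of the main theorem of Sj\"ogren and Szarek
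\cite{SjSz}.

\begin{thm}\label{thm:main}
If $1<p<\infty$ and $w\in A_p^\mu$, then $H_*^\mu$ is bounded on $L^p(B,w\,\W)$. If
$w\in A_1^\mu$, then $H_*^\mu$ is of weak type $(1,1)$ with respect to $w\,\W$.
\end{thm}

We also obtain the other two results of that paper. In polar coordinates $x=rx'$, the
measure $\W$ is the product of $d\nu(r)=r^{d-1}(1-r^2)^{\mu-1/2}\,dr$ on $(0,1)$ and the
area measure $d\sigma$ on $S^{d-1}$.

\begin{thm}\label{thm:mixed}
Given $1<p,q<\infty$, $u\in A_p((0,1),d\nu)$ and $v\in A_q(S^{d-1})$, the operator
$H_*^\mu$ is bounded with respect to the mixed norm
\[
\bigg(\int_0^1\Big(\int_{S^{d-1}}|f(rx')|^q\,v(x')\,d\sigma(x')\Big)^{p/q}
u(r)\,d\nu(r)\bigg)^{1/p}.
\]
\end{thm}

\begin{thm}\label{thm:heatest}
With positive constants $C_1,C_2,c_1,c_2$ determined by $d$ and $\mu$,
\[
\frac{C_1}{V(x,\sqrt t)}\,e^{-c_1\rho(x,y)^2/t}\le h_t^\mu(x,y)\le
\frac{C_2}{V(x,\sqrt t)}\,e^{-c_2\rho(x,y)^2/t},\qquad x,y\in B,\quad t>0.
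\]
\end{thm}

In \cite{SjSz}, Theorems~\ref{thm:main} and \ref{thm:mixed} are deduced from
Theorem~\ref{thm:heatest}, which was obtained independently by Kerkyacharian, Petrushev
and Xu \cite{KPX1}. Both proofs rest on the general theory of heat kernels in Dirichlet
spaces. For $\mu\ge0$ there is a second route \cite{KPX2}, in which an addition formula
reduces the problem to the Gaussian bounds for the Jacobi heat kernel from
\cite{CKP,NoSj}. By that route Nowak, Sj\"ogren and Szarek \cite{NSS} found estimates
with the exact constant in the exponent, and Hanrahan \cite{Ha} recently extended them to
all $\mu>-1/2$ by analytic continuation. These last estimates take the sharp bounds for
the Jacobi heat kernel as input. They are finer than Theorem~\ref{thm:heatest}, and we do
not recover them.

Our proof treats all $\mu>-1/2$ at once and is based on the identity
\begin{equation}\label{idea}
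h_t^\mu(x,y)=\sum_{n=0}^\infty \PP(N_t=n)\,K_n(x,y).
\end{equation}
Here $K_n$ is an explicit binomial sum with non-negative terms, and $N_t$ is an
integer-valued random variable of typical size $1/t$ for small $t$. The oscillation in
\eqref{heat} has thus disappeared. Each $K_n$ is dominated by a Gaussian of width
$n^{-1/2}$, and this gives Theorem~\ref{thm:main} directly. Theorem~\ref{thm:heatest}
requires in addition only some simple bounds for the distribution of $N_t$.

The idea behind \eqref{idea} is borrowed from population genetics. The transition density
of the Wright--Fisher diffusion on a simplex has an expansion of this type, with the same
death process $N_t$ up to a change of time scale. This goes back to Griffiths \cite{Gr},
Tavar\'e \cite{Ta}, and Ethier and Griffiths \cite{EG}; see \cite[Section 2]{GS} for a
survey. The expansion has been used to simulate Brownian motion on the sphere \cite{MMU}.
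For $\mu\ge0$, the $K_n$ are the kernels of the de la Vall\'ee Poussin means in the ball,
whose almost everywhere convergence was studied by Xu \cite{Xu}. What we add is a direct
proof of \eqref{idea} in the ball for the whole range of $\mu$, and the derivation of the
three theorems from it.

Apart from \eqref{eigen}, the proof of Theorem~\ref{thm:heatest} is self-contained. As in
\cite{SjSz}, Theorem~\ref{thm:main} also uses Muckenhoupt's theorem on the
Hardy--Littlewood maximal operator, and Theorem~\ref{thm:mixed} uses extrapolation.

Section~\ref{sec:convex} establishes \eqref{idea} and reduces Theorems~\ref{thm:main} and
\ref{thm:heatest} to two lemmas, one about $K_n$ and one about $N_t$. These are proved in
Sections~\ref{sec:K} and \ref{sec:N}. Mixed norms are treated in Section~\ref{sec:mixed},
and the appendix contains the computation of the measure of a ball.

\textbf{Notation.}
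Constants implicit in $\lesssim$, $\gtrsim$ and $\simeq$ depend only on $d$ and $\mu$,
unless we say otherwise. We often write $\rho$ for $\rho(x,y)$. For $n=0$ we read
$n^{-1/2}$ as $\infty$, and $V(x,\infty)=W_\mu(B)$. The symbols $\PP$ and $\E$ stand for
probability and expectation.

\section{Convex combination approach} \label{sec:convex}

We shall use the well-known volume estimate, proved for completeness in the appendix,
\begin{equation}\label{vol}
V(x,r)\simeq r^d(x_0+r)^{2\mu}\quad\text{for } 0<r\le1,\qquad
V(x,r)\simeq1\quad\text{for } r\ge1 .
\end{equation}
Since $\max(d,D)\le2D$, it implies
\begin{equation}\label{doub}
V(x,R)\lesssim(1+R^2/r^2)^{D}\,V(x,r),\qquad 0<R<\infty,\quad 0<r\le\infty .
\end{equation}

Define two sequences by $\gamma_0=1$, $\gamma_1=0$, $\beta_0=1/W_\mu(B)$ and
\[
\gamma_k=\frac{k-1}{k+2\mu-1}\,\gamma_{k-2},\quad k\ge2,\qquad\qquad
\beta_n=\frac{n+D-1}{2n+D-2}\,\beta_{n-1},\quad n\ge1 .
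\]
Thus $\gamma_k=0$ for odd $k$, and $\gamma_k>0$ for even $k$ because $\mu>-1/2$. With
$a=\langle x,y\rangle$ and $b=x_0y_0$, we put
\begin{equation}\label{defK}
K_n(x,y)=\beta_nF_n(a,b),\qquad
F_n(a,b)=\sum_{k=0}^n\binom nk\gamma_k\,(1+a)^{n-k}\,b^k,\qquad n\ge0 .
\end{equation}
Only even powers of $b$ occur, so $K_n$ is a polynomial in $x$ and $y$. Clearly
$K_n\ge0$ on $B\times B$, and $K_0=1/W_\mu(B)$.

\begin{lem}\label{lem:rec}
For $n\ge1$ one has $L_\mu K_n=\lambda_n(K_n-K_{n-1})$, where $L_\mu$ acts on $x$.
\end{lem}

\begin{proof}
In terms of $X=\sum x_i\partial_i$ we have $L_\mu=X(X+D-1)-\Delta$, and so
\[
L_\mu(fg)=fL_\mu g+gL_\mu f+2\big(Xf\,Xg-\langle\nabla f,\nabla g\rangle\big).
\]
For $j\ge0$ and even $k\ge0$, differentiation gives
\[
L_\mu a^j=\lambda_ja^j-j(j-1)|y|^2a^{j-2},\qquad
L_\mu x_0^k=\lambda_kx_0^k-k(k+2\mu-1)x_0^{k-2};
\]
terms with a vanishing coefficient are to be omitted throughout. If $f=a^j$ and
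$g=x_0^k$, the last term in the product rule equals $2jk\,a^jx_0^k$, and
$\lambda_j+\lambda_k+2jk=\lambda_{j+k}$. Hence $L_\mu$ acts on polynomials in $(a,b)$ that
are even in $b$ as
\[
\Theta(\Theta+D-1)-|y|^2\,\partial_a^2-y_0^2\Big(\partial_b^2+\frac{2\mu}{b}\,\partial_b\Big),
\qquad \Theta=a\partial_a+b\partial_b .
\]
Now $\partial_aF_n=nF_{n-1}$, and $F_n$ is homogeneous of degree $n$ in $(1+a,b)$.
Together with the relation $k(k+2\mu-1)\gamma_k=k(k-1)\gamma_{k-2}$, this shows that
\[
\Theta F_n=n(F_n-F_{n-1}),\qquad
\partial_a^2F_n=\Big(\partial_b^2+\frac{2\mu}{b}\,\partial_b\Big)F_n=n(n-1)F_{n-2}.
\]
In particular, $\Theta^2F_n=n^2F_n-n(2n-1)F_{n-1}+n(n-1)F_{n-2}$. Since $|y|^2+y_0^2=1$,
the terms with $F_{n-2}$ cancel, and
\[
L_\mu F_n=\lambda_nF_n-n(2n+D-2)F_{n-1}.
\]
It remains to multiply by $\beta_n$.
\end{proof}

The size of $K_n$ is described by the next lemma, proved in Section~\ref{sec:K}.

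\begin{lem}\label{lem:K}
For $n\ge0$ and $x,y\in B$,
\[
K_n(x,y)\lesssim\frac{e^{-n\rho^2/8}}{V(x,n^{-1/2})},
\qquad\text{and}\qquad
K_n(x,y)\gtrsim\frac{e^{-n\rho^2}}{V(x,n^{-1/2})}\quad\text{if }\rho\le1 .
\]
\end{lem}

Lemma~\ref{lem:rec} says that $-L_\mu$ acts on the sequence $(K_n)$ like the generator of
a process which jumps from $n$ to $n-1$ at rate $\lambda_n$. We start this process from
infinity, as follows. Let $\xi_1,\xi_2,\dots$ be independent random variables with density
$e^{-s}$ on $(0,\infty)$, and set
\[
T_n=\sum_{m\ge n}\frac{\xi_m}{\lambda_m},\quad n\ge1,\qquad\qquad
N_t=\#\{n\ge1:\ T_n>t\},\quad t>0 .
\]
Since $\sum1/\lambda_m<\infty$, almost surely $T_n$ is finite and decreases to $0$. Thus
$N_t$ is finite and right-continuous in $t$. With $T_0=\infty$, we have $N_t=n$ exactly
when $T_{n+1}\le t<T_n$. The following bounds are proved in Section~\ref{sec:N}.

\begin{lem}\label{lem:N}
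Let $\eps=1/(8D)$. For every $t>0$,
\begin{itemize}
\item[(a)] $\PP(tN_t\ge r)\le e^{2-r/2}$ for all $r>0$;
\item[(b)] $\PP(tN_t\le\eps)\le2e^{-\eps/(6t)}$;
\item[(c)] $\PP(N_t=0)\ge e^{-\pi^2/t}$.
\end{itemize}
\end{lem}

We can now prove \eqref{idea}.

\begin{pro}\label{prop:mix}
For each $t>0$, the series \eqref{heat} converges absolutely and uniformly in
$B\times B$, and $h_t^\mu(x,y)=\E\,K_{N_t}(x,y)$.
\end{pro}

\begin{proof}
We first expand $K_n$. Fix $Q\in\mathcal V_j$ and let
$q_n(y)=\int_BK_n(x,y)Q(x)\,\W(x)$. Lemma~\ref{lem:rec} and the symmetry of $L_\mu$ give
$\lambda_jq_n=\lambda_n(q_n-q_{n-1})$, that is,
\begin{equation}\label{qrec}
q_{n-1}=(1-\lambda_j/\lambda_n)\,q_n,\qquad n\ge1 .
\end{equation}
The choice $Q=1$ shows that $\int_BK_n(x,y)\,\W(x)=1$ for all $n$. Moreover,
\begin{equation}\label{crude}
0\le K_n(x,y)\lesssim(1+n)^De^{-n\rho^2/8}
\end{equation}
by Lemma~\ref{lem:K} and \eqref{doub}. So $(K_n)$ is an approximate identity, and
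$q_n\to Q$ as $n\to\infty$. Iterating \eqref{qrec}, we find that $q_n=\kappa_{n,j}Q$ with
\[
\kappa_{n,j}=\prod_{m>n}\Big(1-\frac{\lambda_j}{\lambda_m}\Big)\in[0,1];
\]
the product vanishes if $j>n$. As $K_n(\cdot,y)$ is a polynomial, this means that
\begin{equation}\label{expK}
K_n(x,y)=\sum_{j=0}^n\kappa_{n,j}\,\Pi_j(x,y).
\end{equation}

Next, we claim that
\begin{equation}\label{mult}
\E\,\kappa_{N_t,j}=e^{-t\lambda_j},\qquad t>0,\quad j\ge0 .
\end{equation}
Both sides are bounded and right-continuous in $t$, so it is enough to compare their
Laplace transforms. For $s>0$ and $n\ge0$,
\[
\int_0^\infty e^{-st}\,\PP(N_t=n)\,dt=\frac{\E e^{-sT_{n+1}}-\E e^{-sT_n}}{s}
=\frac1{\lambda_n+s}\prod_{m>n}\frac{\lambda_m}{\lambda_m+s}.
\]
Put $P_n=\prod_{m>n}(\lambda_m-\lambda_j)/(\lambda_m+s)$ for $n\ge-1$, so that $P_{-1}=0$
and $P_n\to1$. Then
\[
\int_0^\infty e^{-st}\,\E\,\kappa_{N_t,j}\,dt=\sum_{n\ge0}\frac{P_n}{\lambda_n+s}
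=\sum_{n\ge0}\frac{P_n-P_{n-1}}{\lambda_j+s}=\frac1{\lambda_j+s},
\]
which proves \eqref{mult}.

Finally, we put $n=N_t$ in \eqref{expK} and take expectations. For $x=y$ all terms are
non-negative, and we get $h_t^\mu(x,x)=\E\,K_{N_t}(x,x)$. This is bounded in $x$, by
\eqref{crude} and Lemma~\ref{lem:N}\,(a). Because
$2|\Pi_j(x,y)|\le\Pi_j(x,x)+\Pi_j(y,y)$, Fubini's theorem now gives the identity for all
$x$ and $y$. The same inequality shows that the $j$th term of \eqref{heat} is at most
$e^{-t\lambda_j/2}\sup_zh_{t/2}^\mu(z,z)$ in absolute value, whence the uniform
convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Mf(x)$ be the supremum of the $W_\mu$-means of $|f|$ over the balls $B(x,r)$. For
$n\ge1$, we split $B$ into the sets where $k\le\sqrt n\,\rho(x,y)<k+1$ and use
Lemma~\ref{lem:K} and \eqref{doub}, to get
\[
\int_BK_n(x,y)|f(y)|\,\W(y)\lesssim\sum_{k\ge0}e^{-k^2/8}(1+k)^{2D}\,Mf(x)\lesssim Mf(x).
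\]
For $n=0$ this bound is obvious. By Proposition~\ref{prop:mix}, $h_t^\mu$ is a convex
combination of the $K_n$, and therefore
\[
H_*^\mu f\lesssim Mf .
\]
We conclude by Muckenhoupt's theorem for doubling metric measure spaces, see \cite{Ca} and
\cite[Chapter I]{ST}: the operator $M$ is bounded on $L^p(w)$ for $w\in A_p$,
$1<p<\infty$, and of weak type $(1,1)$ for $w\in A_1$, with bounds controlled by the $A_p$
constant of $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heatest}]
\textbf{Upper bound.} By \eqref{doub},
$V(x,\sqrt t)\lesssim(1+tn)^DV(x,n^{-1/2})$ for all $n\ge0$. Proposition~\ref{prop:mix},
Lemma~\ref{lem:K} and the Cauchy--Schwarz inequality thus give
\[
V(x,\sqrt t)\,h_t^\mu(x,y)\lesssim\E\Big[(1+tN_t)^De^{-N_t\rho^2/8}\Big]
\le\Big(\E(1+tN_t)^{2D}\Big)^{1/2}\Big(\E\,e^{-N_t\rho^2/4}\Big)^{1/2}.
\]
The first factor is bounded uniformly in $t$, by Lemma~\ref{lem:N}\,(a). For the second,
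Lemma~\ref{lem:N}\,(b) and the inequality $\rho^2\le10$ imply
\[
\E\,e^{-N_t\rho^2/4}\le e^{-\eps\rho^2/(4t)}+2e^{-\eps/(6t)}\le3e^{-\eps\rho^2/(60t)}.
\]

\textbf{Lower bound.} Define $\tau>0$ by $2e^{-\eps/(6\tau)}=1/4$.

\noindent\textbf{Case 1:} $t\le\tau$ and $\rho\le1$.
By Lemma~\ref{lem:N}\,(a) and (b), the event $\eps<tN_t<8$ has probability at least
$1-1/4-e^{-2}>1/2$. On this event $V(x,N_t^{-1/2})\lesssim V(x,\sqrt t)$, and so
Proposition~\ref{prop:mix} and Lemma~\ref{lem:K} yield
$V(x,\sqrt t)\,h_t^\mu(x,y)\gtrsim e^{-8\rho^2/t}$.

\noindent\textbf{Case 2:} $t>\tau$ or $\rho>1$.
Here we keep only the term $n=0$ in \eqref{idea}. By Lemma~\ref{lem:N}\,(c),
$h_t^\mu(x,y)\gtrsim e^{-\pi^2/t}$, and by \eqref{doub},
$V(x,\sqrt t)\gtrsim(1+1/t)^{-D}\gtrsim e^{-1/t}$. Consequently,
\[
V(x,\sqrt t)\,h_t^\mu(x,y)\gtrsim e^{-11/t}\gtrsim e^{-11\rho^2/t},
\]
where the last step holds under either assumption of this case.
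\end{proof}

\section{Polynomial kernels - proof of Lemma~\ref{lem:K}} \label{sec:K}

The numbers $\gamma_{2j}$ and $2^n\beta_n/\beta_0$ are the products
$\prod_{i<j}(i+1/2)/(i+\mu+1/2)$ and $\prod_{i<n}(i+D)/(i+D/2)$, over $i\ge0$. Hence
\begin{equation}\label{coef}
\gamma_k\simeq(1+k)^{-\mu}\quad\text{for even }k,\qquad
\beta_n\simeq2^{-n}n^{D/2}\quad\text{for }n\ge1 .
\end{equation}
We shall read the sum in \eqref{defK} as a binomial average of the $\gamma_k$. The next
lemma says that $k$ may be replaced by its mean in such an average.

\begin{lem}\label{lem:bin}
Let $S$ have the binomial distribution with parameters $n$ and $\theta\in[0,1/2]$. Then
$\E\,\gamma_S\simeq(1+n\theta)^{-\mu}$.
\end{lem}

\begin{proof}
Write $m=1+n\theta$. We first show that
\begin{equation}\label{mom}
\E(1+S)^r\lesssim m^r,\qquad r=\pm\mu,
\end{equation}
using the inequality $\E e^{sS}=(1+\theta(e^s-1))^n\le\exp(n\theta(e^s-1))$, $s\in\R$. If
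$r\ge0$, then $(1+S)^r\lesssim m^re^{S/m}$ and $\E e^{S/m}\le e^2$. If $r<0$, then
$\PP(S\le n\theta/2)\le e^{n\theta/2}\,\E e^{-S}\le e^{-n\theta/8}$, so that
\[
\E(1+S)^r\le(1+n\theta/2)^r+e^{-n\theta/8}\lesssim m^r .
\]
This proves \eqref{mom}, and the upper estimate for $\E\,\gamma_S$ follows from
\eqref{coef}. Further, $S$ is even with probability $(1+(1-2\theta)^n)/2\ge1/2$. By
\eqref{coef}, the Cauchy--Schwarz inequality and \eqref{mom},
\[
\tfrac14\le\PP(S\text{ is even})^2\lesssim\E\,\gamma_S\cdot\E(1+S)^{\mu}
\lesssim m^{\mu}\,\E\,\gamma_S,
\]
which is the lower estimate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:K}]
The case $n=0$ is trivial, so let $n\ge1$. We have $1+a+b=2\cos^2(\rho/2)$. Also
$0\le b\le1+a$, since $a-b$ is the inner product of the unit vectors $(x,x_0)$ and
$(y,-y_0)$. If $\rho=\pi$, then $1+a=b=0$ and $K_n(x,y)=0$. Otherwise we put
$\theta=b/(1+a+b)\in[0,1/2]$, and \eqref{defK} becomes
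\[
K_n(x,y)=\beta_n\,2^n\cos^{2n}(\rho/2)\;\E\,\gamma_S,
\]
with $S$ as in Lemma~\ref{lem:bin}. By \eqref{vol},
$V(x,n^{-1/2})\simeq n^{-D/2}(1+nx_0^2)^\mu$. Thus \eqref{coef} and Lemma~\ref{lem:bin}
give
\begin{equation}\label{sharpK}
V(x,n^{-1/2})\,K_n(x,y)\simeq\cos^{2n}(\rho/2)\,\Big(\frac{1+nx_0^2}{1+n\theta}\Big)^{\mu}.
\end{equation}

To estimate the last quotient, recall that $|x_0-y_0|\le\rho$. If $x_0>2\rho$, then
$y_0\simeq x_0$ and $\rho<1/2$, so $\theta\simeq x_0^2$ and the quotient is comparable
to $1$. If $x_0\le2\rho$, then $b\le6\rho^2$. This implies $\theta\le6\rho^2$, because
$\theta\le b$ when $\rho\le1$, and $\theta\le1/2$ always. The numerator and the
denominator are then both between $1$ and $1+6n\rho^2$. In either case, the last factor in
\eqref{sharpK} and its reciprocal are
\[
\lesssim(1+n\rho^2)^{|\mu|}\lesssim e^{n\rho^2/8}.
\]
The lemma follows, since $\cos^2(\rho/2)\le e^{-\rho^2/4}$ for $\rho\le\pi$ and
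$\cos^2(\rho/2)\ge e^{-\rho^2/2}$ for $\rho\le1$.
\end{proof}

\section{Death process - proof of Lemma~\ref{lem:N}} \label{sec:N}

Parts (a) and (b) are routine applications of Markov's inequality; for similar tail bounds
see for instance \cite[Section 3.1]{MAGR}. We use the facts that
$m^2\le\lambda_m\le Dm^2$ and that $\E e^{s\xi_m}=(1-s)^{-1}$ for $s<1$.

\begin{proof}[Proof of Lemma~\ref{lem:N}]
(a) Let $n=\lceil r/t\rceil\ge1$. Since $(1-s)^{-1}\le e^{2s}$ for $0\le s\le1/2$,
\[
\E e^{nT_n/2}=\prod_{m\ge n}\Big(1-\frac n{2\lambda_m}\Big)^{-1}
\le\exp\Big(\sum_{m\ge n}\frac n{m^2}\Big)\le e^2 .
\]
Therefore $\PP(tN_t\ge r)=\PP(T_n>t)\le e^{2-nt/2}\le e^{2-r/2}$.

(b) Let $n=\lfloor\eps/t\rfloor$ and $s=\lambda_{2n}$, so that $st\le4Dn^2t\le n/2$. Then
\[
\PP(tN_t\le\eps)=\PP(T_{n+1}\le t)\le e^{st}\prod_{m>n}\Big(1+\frac s{\lambda_m}\Big)^{-1}
\le e^{n/2}\,2^{-n},
\]
as each factor with $n<m\le2n$ is at most $1/2$. The right-hand side does not exceed
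$e^{-n/6}\le2e^{-\eps/(6t)}$.

(c) Let $s=t/\pi$, and consider the event that $\xi_m\le\log(1+s^2m^2)$ for all $m\ge1$.
On this event
\[
T_1\le\sum_{m\ge1}\frac{\log(1+s^2m^2)}{m^2}
\le\int_0^\infty\frac{\log(1+s^2r^2)}{r^2}\,dr=\pi s=t,
\]
so that $N_t=0$. Its probability is
\[
\prod_{m\ge1}\Big(1+\frac1{s^2m^2}\Big)^{-1}
\ge\exp\bigg(-\int_0^\infty\log\Big(1+\frac1{s^2r^2}\Big)\,dr\bigg)=e^{-\pi/s}=e^{-\pi^2/t}.
\]
In both comparisons of a sum with an integral, the integrand is decreasing.
\end{proof}

\section{Mixed norm estimates - proof of Theorem~\ref{thm:mixed}} \label{sec:mixed}

Here we follow the scheme of \cite[Section 5]{SjSz}, with a shorter geometric step. Fix
$q$ and $v\in A_q(S^{d-1})$, and suppose first that $u\in A_q((0,1),d\nu)$. By
Lemma~\ref{lem:rect} below and \eqref{doub}, each ball $B(x,s)$ lies in a set of
comparable measure which in polar coordinates is the product of an interval and a
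spherical cap. On such a set, the mean of any power of $w(rx')=u(r)v(x')$ is the product
of the corresponding means for $u$ and $v$. Hence $w\in A_q^\mu$, with $A_q$ constant at
most $C(d,\mu,q)$ times the product of those of $u$ and $v$. Theorem~\ref{thm:main} now
gives
\begin{equation}\label{pq}
\int_0^1F^q\,u\,d\nu\le C\int_0^1G^q\,u\,d\nu,
\end{equation}
where
\[
F(r)=\|H_*^\mu f(r\,\cdot)\|_{L^q(v\,d\sigma)},\qquad
G(r)=\|f(r\,\cdot)\|_{L^q(v\,d\sigma)},
\]
and $C$ depends on $u$ only through a bound for its $A_q$ constant.

Rubio de Francia's extrapolation theorem \cite[Theorem 3.9]{CMP} states that if a family
of pairs $(F,G)$ satisfies \eqref{pq} in this way for one $q\in(1,\infty)$ and all
$u\in A_q$, then it satisfies the same inequality with any exponent $p\in(1,\infty)$ and
any $u\in A_p$. It applies here, since the substitution $r\mapsto\nu((0,r))$ preserves
intervals and turns $\nu$ into Lebesgue measure. This proves Theorem~\ref{thm:mixed}.
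\qed

\section{Appendix} \label{sec:appendix}

It remains to compare balls with polar rectangles and to deduce \eqref{vol}. Write
$x=|x|x'$ with $x'\in S^{d-1}$, chosen arbitrarily if $x=0$. Let $\vp=\arcsin|x|$, and for
$s>0$ define
\[
R(x,s)=\big\{rz':\ r\in[0,1],\ z'\in S^{d-1},\ |\arcsin r-\vp|<s,\ |x|\,|z'-x'|<2s\big\}.
\]

\begin{lem}\label{lem:rect}
For $x\in B$ and $s>0$ one has $B(x,s)\subset R(x,s)\subset B(x,5s)$.
\end{lem}

\begin{proof}
Let $z=rz'$. Since $\arcsin r=\rho(0,z)$ and $\vp=\rho(0,x)$, we have
$|\arcsin r-\vp|\le\rho(x,z)$. Moreover,
\[
|x|\,|z'-x'|\le\big||x|-r\big|+|z-x|\le2|z-x|\le2\rho(x,z),
\]
and the first inclusion follows. For the second, note that a geodesic arc on the sphere is
at most $\pi/2$ times as long as its chord. Thus for $z\in R(x,s)$
\[
\rho(x,z)\le\rho(x,|x|z')+\rho(|x|z',z)
\le\frac\pi2\,|x|\,|z'-x'|+|\arcsin r-\vp|<5s. \qedhere
\]
\end{proof}

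Now let $0<s\le1$ and $J=(\vp-s,\vp+s)\cap(0,\pi/2)$. Substituting $r=\sin\psi$ and using
that $2\mu>-1$, we obtain
\begin{align*}
W_\mu(R(x,s))&=\int_J\sin^{d-1}\psi\,\cos^{2\mu}\psi\,d\psi\;\cdot\;
\sigma\big(\{z':|x|\,|z'-x'|<2s\}\big)\\
&\simeq s\,(|x|+s)^{d-1}(x_0+s)^{2\mu}\cdot\Big(\frac s{|x|+s}\Big)^{d-1}
=s^d(x_0+s)^{2\mu}.
\end{align*}
By Lemma~\ref{lem:rect}, $W_\mu(R(x,s/5))\le V(x,s)\le W_\mu(R(x,s))$. This gives the
first part of \eqref{vol}, and the second follows by monotonicity.

\end{document}
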